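\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title[Strictly nef divisors via Riemann--Roch]
{Strictly nef divisors on klt threefolds via Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a projective klt threefold pair with a strictly nef Cartier divisor $L$.
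We give a short proof that $K_X+\Delta+tL$ is ample for all $t>6$, except possibly when $\Delta=0$ and $X$ is a canonical threefold with $K_X\sim 0$ and vanishing augmented irregularity.
Zhong's two theorems on singular threefolds, on ampleness and on rational connectedness, follow at once.
In place of an analysis of extremal contractions, we compare the Euler characteristics of the large positive and large negative multiples of one divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb{C}$.
A $\Q$-Cartier divisor on a projective variety is \textit{strictly nef} if its degree on each curve is positive.
Such a divisor need not be ample.
Campana and Peternell conjectured that a strictly nef anti-canonical divisor on a projective manifold is ample (cf.~\cite[Problem 11.4]{CP91}).
Serrano asked, more generally, whether every strictly nef divisor becomes ample after adding a small multiple of the canonical divisor (cf.~\cite[Question 0.1]{Ser95}).
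For pairs, the question reads as follows.

\begin{question}[{cf.~\cite[Question 1.4]{Zho21}}]\label{ques}
Given a strictly nef divisor $L$ on a projective klt pair $(X,\Delta)$, is $K_X+\Delta+tL$ ample once $t$ is large?
\end{question}

For smooth threefolds with $\Delta=0$, the answer is positive by \cite{Ser95} and \cite{CCP08}, apart from Calabi--Yau threefolds with $L\cdot c_2=0$, which these papers leave open.
Uehara \cite{Ueh00} treated $L=-K_X$ on canonical threefolds.
Zhong proved two theorems on singular threefolds.
The first answers Question \ref{ques} for $\Delta=0$ and $X$ a $\Q$-factorial Gorenstein terminal threefold with $\kappa(X)\neq0$ or $q^\circ(X)\neq0$ (cf.~\cite[Theorem 1.6]{Zho21}, and Theorem 3.1 there for certain canonical singularities).
Here the \textit{augmented irregularity} $q^\circ(X)$ is the supremum of $q(X')=h^1(X',\OO_{X'})$ over the finite quasi-\'etale covers $X'\to X$.
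The second is the rational connectedness of klt threefold pairs with $-(K_X+\Delta)$ strictly nef (cf.~\cite[Theorem 1.7]{Zho21}).

These results were developed further in \cite{WZ21}, \cite{LOWYZ21} and \cite{Liu23}.
In the uniruled case, \cite[Theorem 1.3]{WZ21} retains the assumption of isolated $\Q$-factorial Gorenstein canonical singularities, which serves to avoid flips.
When $K_X+\Delta$ is pseudo-effective, Question \ref{ques} is a case of the generalised abundance conjecture of \cite{LP20}, a proof of which is announced in the recent preprint \cite{OAI26}.
That hypothesis fails in the uniruled case of Zhong's theorem, and we use neither work.

The purpose of this paper is to derive both of Zhong's theorems from one short argument, which applies to all klt threefold pairs.

\begin{theorem}\label{thm_main}
Let $(X,\Delta)$ be a projective klt threefold pair with a strictly nef Cartier divisor $L$.
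Then at least one of the following holds.
\begin{enumerate}
\item $K_X+\Delta+tL$ is ample for every real number $t>6$.
\item $\Delta=0$, $X$ has canonical singularities, $K_X\sim0$ and $q^\circ(X)=0$. Moreover, $\pi^*L\cdot c_2(Y)=0$ on a crepant terminalization $\pi:Y\to X$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{cf.~\cite[Theorems 1.6 and 3.1]{Zho21}}]\label{cor_ample}
Let $X$ be a projective klt threefold with a strictly nef $\Q$-Cartier divisor $L$.
If $\kappa(X)\neq0$, or $q^\circ(X)\neq0$, or $X$ is uniruled, then $K_X+tL$ is ample for $t\gg1$.
\end{corollary}

\begin{corollary}[{cf.~\cite[Theorem 1.7]{Zho21}, \cite[Theorem D]{LOWYZ21}}]\label{cor_rc}
If $(X,\Delta)$ is a projective klt threefold pair and $-(K_X+\Delta)$ is strictly nef, then $-(K_X+\Delta)$ is ample and $X$ is rationally connected.
\end{corollary}

Here is the argument when $X$ is terminal and $\Delta=0$.
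Let $N$ be a Cartier multiple of $K_X+7L$, and assume that $N$ is not big.
Then
\[
\chi(X,mN)=\chi(\OO_X)+\frac{m}{12}\,N\cdot c_2(X),
\]
and this function of $m$ is non-decreasing by Miyaoka's theorems.
We show that for $m\gg1$ the divisor $mN$ can have cohomology only in degree $1$, and $-mN$ only in degree $2$.
Thus $\chi(X,mN)\le0\le\chi(X,-mN)$, and the function is identically zero.
So $mN$ has no cohomology at all, and the same is true of its twists by $\Pic^0(X)$.
This forces $q(X)=0$, and then $\chi(\OO_X)=0$ gives a section of $K_X$, which turns out to have no zeros.

In particular, no division according to the Kodaira dimension is needed.
The Iitaka fibration, generic vanishing, the classification of extremal contractions, the induction on the Picard number and the structure theory for nef anti-log canonical divisors, all used in \cite{Zho21}, do not appear.
We also assume no earlier result on strictly nef divisors, not even the surface case or Uehara's theorem.
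Our main tools are the classical theorems of Miyaoka and Donaldson recalled in Section \ref{sec_prelim}.
They already underlie the fact that threefolds with $\kappa=-\infty$ are uniruled, on which \cite[Theorem 1.6]{Zho21} relies.

\begin{remark}
The method owes the following to earlier work.
\begin{enumerate}
\item Combining Riemann--Roch, the positivity of $c_2$ and Donaldson's theorem is Miyaoka's approach to non-vanishing on minimal threefolds (cf.~\cite{Miy88}, \cite{SB92}; see \cite{BP04} for nef anti-canonical divisors). The stable extension in Proposition \ref{prop_vanishing} comes from there. Du \cite[Lemma 3.1]{Du26} uses the same stability computation to bound $h^1$ of negative powers of nef line bundles in positive characteristic.
\item Proposition \ref{prop_surface} is essentially known (cf.~\cite{Ser95}, \cite{CCP08}, \cite{Cha20}), and the proof of Lemma \ref{lem_effective} is Serrano's. The Fourier--Mukai transform was applied to this problem in \cite{CCP08}.
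\item Lemma \ref{lem_c2} follows the way $c_2$ is bounded on uniruled varieties in \cite{KMM94} and \cite{Hor12}. Passing to a model with relatively nef canonical divisor is as in \cite{LM21} and \cite{Liu23}.
\end{enumerate}
What we add is the comparison of two flat $\PP^1$-bundles in Proposition \ref{prop_vanishing}, which gives vanishing with no condition on the fundamental group, and the use of both signs of $m$.
\end{remark}

\section{Preliminaries}\label{sec_prelim}

Our terminology is that of \cite{KM98}; boundaries are effective $\Q$-divisors.
We write $H^i(V,D)$ for $H^i(V,\OO_V(D))$ and use additive notation for $\Pic^0$.
Terminal threefold singularities are isolated and rational, hence Cohen--Macaulay (cf.~\cite[Corollary 5.18 and Theorem 5.22]{KM98}).
On such a threefold, $c_2$ denotes the $1$-cycle class obtained by taking the closure from the smooth locus.

Let $g:V\to V'$ be a birational morphism of projective varieties.
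We call a $\Q$-Cartier divisor $N$ on $V$ \textit{strictly nef modulo $g$} if it is nef and has positive degree on every curve not contracted by $g$.
This is a variant of the almost strict nefness of \cite{CCP08}.
If a subvariety $F\subseteq V$ meets the open set where $g$ is an isomorphism, then $N|_F$ is strictly nef modulo $F\to g(F)$, and likewise on any resolution of $F$.

We begin with the standard facts of birational geometry that we need.

\begin{theorem}[{cf.~\cite[Theorems 3.7, 3.3, 2.70 and Lemma 3.39]{KM98}, \cite[Theorem 1.2]{BCHM10}}]\label{thm_standard}
Let $V$ be a normal projective variety of dimension $n$.
\begin{enumerate}
\item If $(V,\Delta)$ is klt, then $\overline{\textup{NE}}(V)$ is generated by its $(K_V+\Delta)$-non-negative part and by curves $C$ with $0<-(K_V+\Delta)\cdot C\le2n$.
\item If $(V,\Delta)$ is klt, $D$ is a nef Cartier divisor and $D-(K_V+\Delta)$ is nef and big, then $D$ is semi-ample.
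\item If $V$ is klt and $D$ is a nef and big $\Q$-Cartier Weil divisor, then $H^i(V,-D)=0$ for $i<n$.
\item Let $\pi:W\to V$ be birational with $W$ normal and projective, and let $B$ be a $\Q$-Cartier divisor on $W$. If $-B$ is $\pi$-nef and $\pi_*B\ge0$, then $B\ge0$.
\item There is a projective birational morphism $\pi:W\to V$ such that $W$ is $\Q$-factorial and terminal and $K_W$ is $\pi$-nef.
\end{enumerate}
\end{theorem}

The next two statements are due to Miyaoka.
For (1), see \cite{Miy87a} and \cite[Theorem 9.0.2]{SB92}; our formulation is that of \cite[Theorem 2.27]{Spi20}.
For (2), see \cite[Theorem 6.1]{Miy87b}.

\begin{theorem}\label{thm_miyaoka}
Let $Y$ be a normal projective threefold with isolated singularities.
\begin{enumerate}
\item Let $H_1,H_2,A$ be ample divisors and $\gamma=H_1\cdot H_2$. Let $\FF\subseteq T_Y$ be a saturated subsheaf, closed under the Lie bracket, with $c_1(\FF)\cdot\gamma>0$. Let $C$ be a general complete intersection of large multiples of $H_1$ and $H_2$. Then a general point of $C$ lies on a rational curve $\Sigma$ with
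\[
A\cdot\Sigma\le 6\,\frac{A\cdot\gamma}{c_1(\FF)\cdot\gamma}.
\]
\item Let $\EE$ be a torsion-free sheaf with $c_1(\EE)$ $\Q$-Cartier and nef. Assume that $c_1(\mathcal{Q})\cdot H_1\cdot H_2\ge0$ for all torsion-free quotients $\mathcal{Q}$ of $\EE$ and all ample (hence all nef) $H_1,H_2$. Then $c_2(\EE)\cdot H\ge0$ for every ample (hence every nef) $H$.
\end{enumerate}
\end{theorem}

Donaldson's theorem on Hermite--Einstein metrics, combined with the equality case of L\"ubke's inequality, gives the following.

\begin{theorem}[{cf.~\cite{Don85}, \cite[\S I.4 and \S IV.4]{Kob87}}]\label{thm_donaldson}
Let $\EE$ be a rank two vector bundle on a smooth projective surface $T$ which is slope stable for some ample divisor and satisfies $c_1(\EE)^2=4c_2(\EE)$.
Then its bundle of lines is isomorphic to $(\widetilde T\times\PP^1)/\pi_1(T)$ for a representation $\pi_1(T)\to\mathrm{PU}(2)$, where $\widetilde T$ is the universal cover.
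\end{theorem}

The irregularity of both surfaces and threefolds will be handled by the next lemma.

\begin{lemma}\label{lem_albanese}
Let $V$ be a normal projective variety with at worst isolated rational singularities and $q(V)>0$, and let $N$ be a Cartier divisor.
Assume that, for infinitely many integers $m$, we have $H^i(V,mN+P)=0$ for all $i$ and all $P\in\Pic^0(V)$.
Then a general point of $V$ lies on a smooth projective subvariety $F\subsetneq V$ with $\chi(F,mN|_F)=0$ for every $m$.
\end{lemma}

\begin{proof}
As the singularities are rational, the Albanese map of a resolution descends to a morphism $a:V\to A$ (cf.~\cite[Lemma 8.1]{Kaw85}).
It is non-constant because $q(V)>0$.
For $m$ as in the hypothesis and any $Q\in\Pic^0(A)$, the projection formula gives
\[
R\Gamma\bigl(A,Ra_*\OO_V(mN)\otimes Q\bigr)=R\Gamma(V,mN+a^*Q)=0.
\]
These complexes are the derived fibres of the Fourier--Mukai transform of $Ra_*\OO_V(mN)$, which is therefore zero.
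The transform is an equivalence of derived categories (cf.~\cite[Theorem 2.2]{Muk81}), so $Ra_*\OO_V(mN)=0$.

The morphism $V\to a(V)$ is smooth over a dense open set, since $V$ has finitely many singular points.
Let $F$ be a connected component of a fibre over this set.
By base change, $mN|_F$ has no cohomology.
Hence the polynomial $\chi(F,mN|_F)$ has infinitely many zeros.
\end{proof}

\section{A vanishing theorem on surfaces}\label{sec_surface}

In this section $g:T\to T'$ is a birational morphism of projective surfaces with $T$ smooth, and all divisors are integral.
A divisor on $T$ is \textit{exceptional} if $g$ contracts all its components.
We use two facts repeatedly.
\begin{itemize}
\item[(E1)] If $M$ is strictly nef modulo $g$, $D\ge0$ and $M\cdot D\le0$, then $D$ is exceptional.
\item[(E2)] If $D$ is exceptional, not necessarily effective, and $D^2\ge0$, then $D=0$.
\end{itemize}
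The first is immediate from the definition, and the second is the negative definiteness of contracted curves (cf.~\cite[Lemma 3.40]{KM98}).

\begin{proposition}\label{prop_vanishing}
Let $N$ and $G$ be divisors on $T$ such that $N$ and $N+G$ are strictly nef modulo $g$.
Then there is an $m_0$ such that $H^1(T,-M)=0$ for every integer $m\ge m_0$ and every divisor $M\equiv mN+G$.
\end{proposition}

\begin{proof}
Otherwise, for infinitely many $m\ge1$ there is a divisor $M\equiv mN+G$ with $H^1(T,-M)\ne0$.
Each such $M$ is strictly nef modulo $g$, and $M^2=0$ by Theorem \ref{thm_standard} (3).
It follows that $N^2=N\cdot G=G^2=0$.
We first study one such $M$, and then compare two of them.

\medskip\noindent
\textbf{Step 1. A stable bundle.}
A non-zero class in $H^1(T,-M)$ defines a non-split extension
\[
0\to\OO_T\to\EE\to\OO_T(M)\to0,
\]
with $c_1(\EE)^2=c_2(\EE)=0$.
We claim that $\EE$ is stable for any ample $H$.
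If not, there is a saturated invertible subsheaf $\OO_T(A)\subseteq\EE$ with $2A\cdot H\ge M\cdot H>0$.
It has no non-zero map to $\OO_T$, so it injects into $\OO_T(M)$.
Thus $A\sim M-D$ with $D\ge0$, and $D\neq0$ because the extension does not split.
The quotient $\EE/\OO_T(A)$ is $\OO_T(D)$ twisted by an ideal of finite colength, so
\begin{equation}\label{eq_c2}
(M-D)\cdot D\le c_2(\EE)=0.
\end{equation}
Hence $(M-2D)^2\ge0$, while $(M-2D)\cdot H\ge0$ by the choice of $A$.
So $M-2D$ lies, like $M$, in the closure of the positive cone, and the Hodge index theorem gives
\[
0\le M\cdot(M-2D)=-2M\cdot D.
\]
By (E1), $D$ is exceptional.
But $D^2\ge M\cdot D\ge0$ by \eqref{eq_c2}, which contradicts (E2).

\medskip\noindent
\textbf{Step 2. A twisted $1$-form.}
Theorem \ref{thm_donaldson} now applies to $\EE$.
The subbundle $\OO_T\subseteq\EE$ is a section of the bundle of lines, so it corresponds to a $\pi_1(T)$-equivariant holomorphic map $\varphi:\widetilde T\to\PP^1$.
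Along this section, the relative tangent bundle is $\mathcal{H}om(\OO_T,\EE/\OO_T)=\OO_T(M)$.
In other words, $\varphi^*T_{\PP^1}$ descends to $\OO_T(M)$.
Therefore $d\varphi$ descends to a section
\[
\eta\in H^0\bigl(T,\Omega^1_T\otimes\OO_T(M)\bigr),
\]
and the $\mathrm{PU}(2)$-invariant Fubini--Study metric on $T_{\PP^1}$ induces a metric on $\OO_T(M)$.
Its Chern form $\theta$ represents $c_1(M)$, and in local coordinates $\theta$ is a positive function times $\sqrt{-1}\,d\varphi\wedge d\overline\varphi$.

Since $M\not\equiv0$, we have $\eta\neq0$.
Let $Z\ge0$ be the divisorial part of its zero scheme, so that $\eta$ embeds $\OO_T(Z-M)$ in $\Omega_T^1$ as a saturated subsheaf.
The form $\theta$ vanishes at every point of $Z$.
Hence $M\cdot Z=\int_Z\theta=0$, and $Z$ is exceptional by (E1).

\medskip\noindent
\textbf{Step 3. Comparison.}
Take two such divisors $M_1,M_2$ belonging to different values of $m$, so that $M_1\not\equiv M_2$.
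Let $\varphi_i,\eta_i,\theta_i,Z_i$ be as in Step 2.
Locally, $\theta_1\wedge\theta_2$ is $|d\varphi_1\wedge d\varphi_2|^2$ times a positive volume form, and $\int_T\theta_1\wedge\theta_2=M_1\cdot M_2=0$.
So $\eta_1\wedge\eta_2=0$, and the two saturated subsheaves of $\Omega^1_T$ coincide.
This gives
\[
M_1-M_2\sim Z_1-Z_2.
\]
The left side has square zero and the right side is exceptional.
By (E2), $M_1\sim M_2$, a contradiction.
\end{proof}

The surface case of the problem follows quickly.

\begin{proposition}[{cf.~\cite{Ser95}, \cite{CCP08}, \cite{Cha20}}]\label{prop_surface}
If a divisor $N$ on $T$ is strictly nef modulo $g$, then $N^2>0$ or $K_T\cdot N>0$.
\end{proposition}

\begin{proof}
Assume that $N^2=0$ and $K_T\cdot N\le0$.
An effective divisor $D_m\equiv K_T+mN$ is then exceptional by (E1).
Such a divisor exists for at most one $m$, because $(D_m-D_{m'})^2=0$ implies $D_m=D_{m'}$ by (E2).
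So Serre duality gives $H^2(T,-mN+P)=0$ for $m\gg1$ and all $P\in\Pic^0(T)$.
The same holds for $H^1$ by Proposition \ref{prop_vanishing}, and for $H^0$ since $-mN+P$ has negative degree on an ample divisor.

Thus the polynomial $\chi(T,mN)$ is zero.
In particular $\chi(\OO_T)=0$, so $q(T)>0$.
Lemma \ref{lem_albanese} now yields a point, or a curve not contracted by $g$, on which the Euler characteristic of $mN$ vanishes for all $m$.
This is impossible: it equals $1$ on a point, and is strictly increasing in $m$ on such a curve.
\end{proof}

\section{Positive and negative multiples on threefolds}\label{sec_threefold}

Our goal here is the next theorem.
Its notation and hypotheses remain in force until the end of the section.

\begin{theorem}\label{thm_key}
Let $\pi:Y\to X$ be a birational morphism of normal projective threefolds, with $Y$ $\Q$-factorial and terminal.
Let $N$ be a Cartier divisor on $Y$ with $N^3=0$ such that $N+K_Y$ and $N-K_Y$ are strictly nef modulo $\pi$.
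Then $N\cdot c_2(Y)=0$, $q(Y)=0$, and $K_Y$ is linearly equivalent to an effective $\pi$-exceptional divisor (possibly zero).
\end{theorem}

Since $2N=(N+K_Y)+(N-K_Y)$, the divisor $N$ is also strictly nef modulo $\pi$.
Expanding $(2N)^3=0$ shows that all triple products of the two nef divisors $N\pm K_Y$ vanish, that is,
\begin{equation}\label{eq_zero}
N^3=N^2\cdot K_Y=N\cdot K_Y^2=K_Y^3=0.
\end{equation}

\begin{lemma}[{cf.~\cite[Proposition 3.1]{Ser95}, \cite[Proposition 2.7]{Zho21}}]\label{lem_effective}
Let $D$ be an effective $\Q$-divisor on $Y$ such that $N+\varepsilon D$ is nef and not big for all small $\varepsilon>0$.
Then $D$ is $\pi$-exceptional.
In particular, every effective $D\equiv aN+bK_Y$ is $\pi$-exceptional.
\end{lemma}

\begin{proof}
From $(N+\varepsilon D)^3=0$ for all small $\varepsilon>0$ we get $N^2\cdot D=N\cdot D^2=0$.
So $N^2\cdot D$ and $N\cdot(N+\varepsilon D)\cdot D$ both vanish.
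Each is a sum of non-negative terms indexed by the components of $D$.
Hence $N^2\cdot S=N\cdot D\cdot S=0$ for every component $S$.
The other components of $D$ contribute non-negatively to $N\cdot D\cdot S$, so $N\cdot S^2\le0$.
Also, $N\cdot K_Y\cdot S=-N\cdot(N-K_Y)\cdot S\le0$.

Let $\nu:S^\nu\to S$ be the normalization, $T\to S^\nu$ a resolution, and $N_T$ the pull-back of $N$.
As $Y$ is smooth outside a finite set, adjunction gives $\nu^*\bigl((K_Y+S)|_S\bigr)\sim_\Q K_{S^\nu}+C$, where $C\ge0$ is the conductor.
By the projection formula,
\[
N_T^2=0\qquad\text{and}\qquad K_T\cdot N_T\le N\cdot(K_Y+S)\cdot S\le0.
\]
If $S$ were not $\pi$-exceptional, $N_T$ would be strictly nef modulo $T\to\pi(S)$, contradicting Proposition \ref{prop_surface}.

Finally, if $D\equiv aN+bK_Y$, then for small $\varepsilon$ the class of $N+\varepsilon D$ is a positive combination of $N\pm K_Y$, and its cube is zero by \eqref{eq_zero}.
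\end{proof}

\begin{lemma}\label{lem_cohomology}
There is an $m_0$ such that, for all $m\ge m_0$ and all $P\in\Pic^0(Y)$,
\[
H^i(Y,mN+P)=0\ \text{ for } i\ne1,\qquad H^i(Y,-mN+P)=0\ \text{ for } i\neq2.
\]
\end{lemma}

\begin{proof}
By Serre duality on the Cohen--Macaulay variety $Y$, it suffices to prove that, for $e\in\{0,1\}$, $m\ge m_0$ and all $P$,
\[
H^0(Y,eK_Y\pm mN+P)=0\qquad\text{and}\qquad H^1(Y,eK_Y-mN+P)=0.
\]

The set $\pi(\Exc\pi)$ has dimension at most one, so a general complete intersection curve on $X$ lifts to a curve $\Gamma\subseteq Y$ disjoint from $\Exc\pi$.
A member of $|eK_Y\pm mN+P|$ would be $\pi$-exceptional by Lemma \ref{lem_effective}, hence of degree zero on $\Gamma$.
But $(mN\pm eK_Y)\cdot\Gamma>0$ for $m\ge1$.
This proves the first vanishing.

For the second, fix a general very ample divisor $T\subseteq Y$.
It is a smooth surface contained in the smooth locus of $Y$.
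The Weil divisor $M=mN-eK_Y-P$ is nef, and Cartier near $T$.
Since $H^1(Y,-M-T)=0$ by Theorem \ref{thm_standard} (3), the restriction map
\[
H^1(Y,-M)\to H^1(T,-M|_T)
\]
is injective.
By Proposition \ref{prop_vanishing} with $G=-eK_Y|_T$, the target is zero for $m\gg1$, uniformly in $P$.
\end{proof}

\begin{lemma}\label{lem_c2}
We have $N\cdot c_2(Y)\ge0$.
\end{lemma}

\begin{proof}
Let $H_1,H_2$ be ample and $\gamma=H_1\cdot H_2$.
Let $\FF\subseteq T_Y$ be the first term of the Harder--Narasimhan filtration with respect to $\gamma$, and $\mu$ its slope.
We claim that $\mu\le6N\cdot\gamma$.

We may assume that $\mu>0$.
Then $\FF$ is closed under the Lie bracket.
Indeed, $\bigwedge^2\FF$ modulo torsion is zero or semistable of slope $2\mu>\mu$, so it has no non-zero map to $T_Y/\FF$.
Apply Theorem \ref{thm_miyaoka} (1) with $A=kN+H_1$, where $k\ge1$.
We obtain a curve $\Sigma$ through a point outside $\Exc\pi$.
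Thus $N\cdot\Sigma\ge1$, and
\[
k\le A\cdot\Sigma\le\frac{6\,(kN+H_1)\cdot\gamma}{\mu}.
\]
The claim follows on dividing by $k$ and letting $k\to\infty$.

Put $\EE=T_Y^\vee\otimes\OO_Y(6N)$.
By the claim, every torsion-free quotient of $\EE$ has non-negative degree on every such $\gamma$.
Moreover $c_1(\EE)=K_Y+18N$ is nef.
So Theorem \ref{thm_miyaoka} (2) and \eqref{eq_zero} give
\[
0\le N\cdot c_2(\EE)=N\cdot\bigl(c_2(Y)+12K_Y\cdot N+108N^2\bigr)=N\cdot c_2(Y).\qedhere
\]
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm_key}}}]
Since $Y$ has rational singularities, Euler characteristics of line bundles can be computed on a resolution which is an isomorphism over the smooth locus.
Its exceptional divisors lie over points, so the pull-back of $N$ is trivial on them.
By Riemann--Roch and \eqref{eq_zero}, for every $m\in\mathbb{Z}$ and $P\in\Pic^0(Y)$,
\[
\chi(Y,mN+P)=\chi(\OO_Y)+\frac m{12}\,N\cdot c_2(Y)=:p(m).
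\]
The function $p$ is non-decreasing by Lemma \ref{lem_c2}.
On the other hand, Lemma \ref{lem_cohomology} shows that, for $m\ge m_0$,
\[
p(m)=-h^1(Y,mN+P)\le0\le h^2(Y,-mN+P)=p(-m).
\]
Hence $p=0$.
Thus $N\cdot c_2(Y)=\chi(\OO_Y)=0$, and $mN+P$ has no cohomology for $m\ge m_0$ and any $P$.

If $q(Y)>0$, Lemma \ref{lem_albanese} gives a smooth subvariety $F\subsetneq Y$ through a general point with $\chi(F,mN|_F)=0$ for all $m$.
The divisor $N|_F$ is strictly nef modulo $F\to\pi(F)$, so $F$ is neither a point nor a curve.
If $F$ is a surface, Riemann--Roch gives $(N|_F)^2=K_F\cdot N|_F=0$, against Proposition \ref{prop_surface}.
Therefore $q(Y)=0$.

Now $\chi(\OO_Y)=0$ reads $h^0(Y,K_Y)=h^3(Y,\OO_Y)=1+h^2(Y,\OO_Y)$.
So $|K_Y|\neq\emptyset$, and its members are $\pi$-exceptional by Lemma \ref{lem_effective}.
\end{proof}

\section{Proof of Theorem \ref{thm_main} and Corollaries \ref{cor_ample} and \ref{cor_rc}}\label{sec_proof}

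\begin{proof}[\textup{\textbf{Proof of Theorem \ref{thm_main}}}]
Write $D_t=K_X+\Delta+tL$.
As $L$ has degree at least $1$ on every curve, $D_6$ is nef by Theorem \ref{thm_standard} (1).
Hence $D_t$ is strictly nef for $t>6$.

Assume first that $D_7$ is big.
For any $t>6$, the divisor $D_t-\varepsilon D_7$ is nef for small $\varepsilon>0$, so $D_t$ is big.
If $t$ is rational, choose $k\ge2$ with $kD_t$ Cartier.
Then $kD_t-(K_X+\Delta)=(k-1)D_t+tL$ is nef and big, so $D_t$ is semi-ample by Theorem \ref{thm_standard} (2).
Being strictly nef, it is ample.
The convexity of the ample cone now gives (1).

Assume from now on that $D_7$ is not big; we prove (2).
Take $\pi:Y\to X$ as in Theorem \ref{thm_standard} (5).
(If $X$ is $\Q$-factorial and terminal, the identity will do.)
Put $L_Y=\pi^*L$, and write $K_Y+B=\pi^*(K_X+\Delta)$ with $\pi_*B=\Delta$.
Then $B\ge0$ by Theorem \ref{thm_standard} (4).
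No $K_Y$-negative curve is contracted by $\pi$, so $L_Y$ has degree at least $1$ on each of them.
By Theorem \ref{thm_standard} (1), $K_Y+6L_Y$ is nef.

Choose an integer $r\ge7$ with $rK_Y$ Cartier, and set $N=r(K_Y+7L_Y)$.
The divisors
\[
N\pm K_Y=(r\pm1)(K_Y+6L_Y)+(r\mp6)L_Y
\]
are strictly nef modulo $\pi$.
Moreover, $N+rB=r\pi^*D_7$ is nef and not big.
As $N$ is nef and $B\ge0$, the divisor $N+\varepsilon B$ is nef and not big for $0\le\varepsilon\le r$.
In particular $N^3=0$, and the results of Section \ref{sec_threefold} apply.

By Lemma \ref{lem_effective}, $B$ is $\pi$-exceptional, so $\Delta=0$.
By Theorem \ref{thm_key}, $K_Y\sim E$ for an effective $\pi$-exceptional divisor $E$.
Since $E$ is $\pi$-nef, Theorem \ref{thm_standard} (4) gives $-E\ge0$.
Thus $K_Y\sim0$ and $K_X=\pi_*K_Y\sim0$.
The effective divisor $B$ is then numerically trivial, hence zero.
So $\pi$ is crepant and $X$ is canonical.
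Theorem \ref{thm_key} also gives $L_Y\cdot c_2(Y)=0$ and $q(X)\le q(Y)=0$.

Finally, let $f:X'\to X$ be a finite quasi-\'etale cover.
Then $X'$ is klt (cf.~\cite[Proposition 5.20]{KM98}), $f^*L$ is strictly nef, and $K_{X'}+7f^*L=f^*D_7$ is not big.
The argument above, applied to $X'$, gives $q(X')=0$.
Hence $q^\circ(X)=0$.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary \ref{cor_ample}}}]
Apply Theorem \ref{thm_main} to a Cartier multiple of $L$.
In case (2), we have $q^\circ(X)=0$, and $X$ is canonical with $K_X\sim0$.
All plurigenera of a resolution are then equal to $1$, so $\kappa(X)=0$ and $X$ is not uniruled.
Each of the three hypotheses therefore puts us in case (1).
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary \ref{cor_rc}}}]
Choose $k\ge1$ such that $L=-k(K_X+\Delta)$ is Cartier.
Case (2) of Theorem \ref{thm_main} cannot occur, because $K_X+\Delta\not\equiv0$.
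So $K_X+\Delta+7L=-(7k-1)(K_X+\Delta)$ is ample.
A projective klt pair with nef and big anti-log canonical divisor is rationally connected by \cite[Theorem 1]{Zha06}.
\end{proof}

We close with a comment on the remaining case.

\begin{remark}
In case (2) of Theorem \ref{thm_main} with $L$ not big, the polynomial $p$ is zero, and our argument produces no section of a multiple of $L$.
The theorem announced in \cite{OAI26} would make $L$ numerically semi-ample in this case, hence ample.
Granting that theorem, Theorem \ref{thm_main} answers Question \ref{ques} for all klt threefold pairs.
\end{remark}

\end{document}
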